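# Prescribed Determinants for Positive Integer Matrices and Their Entrywise Powers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Molnar asked for unimodular integer matrices, with no entry $\pm1$, whose entrywise squares are unimodular, and Guy asked whether the problem extends to cubes. We show that, once the order is allowed to grow, it extends to all exponents at once. For $k\ge3$ and $n\ge 2k+2$, there are $n\times n$ integer matrices with arbitrarily large positive entries such that $\det A=\det A^{[2]}=\dots=\det A^{[k]}=1$, where $A^{[j]}$ is the entrywise $j$th power. For $n\ge3k+12$ we determine all possible values of these $k$ determinants, and this range is best possible up to a factor $O(\log k)$. For the exponents $1$ and $k$ alone, every order $n\ge15\sqrt{k\log k}$ admits solutions. A rank-one block turns the determinant conditions into a diagonal system whose unknowns fill a whole block of the matrix. The geometric sieve makes this system everywhere locally soluble, and the circle method then solves it.

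## 1. Introduction

Let $A^{[j]}$ denote the matrix obtained by raising every entry of $A$ to the $j$th power. Given a finite set $K$ of positive integers, integers $t_j$ and a bound $T\ge1$, we seek square integer matrices with

$$\det A^{[j]}=t_j\quad(j\in K),\qquad\text{every entry of }A\text{ greater than }T.\tag{1.1}$$

Molnar's problem concerns $K=\{1,2\}$ and $t_1=t_2=1$, with entries different from $\pm1$. Dănescu, Vâjâitu and Zaharescu [6] solved it in general order. Guy [9, F28] stated it in order three, excluded zero entries as well, and asked about cubes. For $K=\{1,3\}$, Choudhry [5] found examples of order three with one zero entry. Li, Wang, Ye and Zaharescu [10] recently obtained examples with all entries at least two in every order $n\ge10$. They also asked whether the least entry can be arbitrarily large in a fixed order. We know of no earlier result for an exponent greater than three.

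Our first theorem treats all exponents up to $k$ simultaneously.

**Theorem 1.1.** *Let $k\ge3$ and $n\ge2k+2$. For every $T$ there is an integer matrix $A$ of order $n$, with all entries greater than $T$, such that*
$$\det A=\det A^{[2]}=\dots=\det A^{[k]}=1.$$

The value one is not special. Define the Stirling numbers $s(m,j)$ by $z(z-1)\cdots(z-m+1)=\sum_j s(m,j)z^j$. Let $\Lambda_k$ be the lattice of vectors $\mathbf t\in\mathbb Z^k$ satisfying

$$\sum_{j=1}^m s(m,j)\,t_j\equiv0\pmod{m!}\qquad(1\le m\le k).\tag{1.2}$$

Thus $\Lambda_3$ is given by $t_2\equiv t_1\pmod 2$ and $t_3-3t_2+2t_1\equiv0\pmod 6$.

**Theorem 1.2.** *Let $k\ge3$, and write $\mathbf d(A)=(\det A,\det A^{[2]},\dots,\det A^{[k]})$.*

1. *Every square integer matrix satisfies $\mathbf d(A)\in\Lambda_k$.*
2. *If $n\ge3k+12$, then for every $\mathbf t\in\Lambda_k$ and every $T$ there is an integer matrix of order $n$, with all entries greater than $T$, such that $\mathbf d(A)=\mathbf t$.*
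3. *If $n<2(k-1)/\log_2k$, then the vector $(2^{k-1},\dots,2^{k-1})\in\Lambda_k$ is not $\mathbf d(A)$ for any integer matrix of order $n$.*

The congruences (1.2) are those of the Hilbert–Kamke problem on the system $x_1^j+\dots+x_s^j=t_j$ $(1\le j\le k)$. In that problem about $2^k$ summands may be needed, as Arkhipov showed [1]; see also [16]. For determinants, Theorem 1.2 shows that the corresponding threshold is $k^{1+o(1)}$.

When few exponents are involved, the order may be much smaller than the largest of them.

**Theorem 1.3.** *Let $K$ have $r\ge2$ elements, the largest being $k\ge3$, and let $n\ge10\sqrt{rk\log k}$. For every $T$ there is an integer matrix of order $n$, with all entries greater than $T$, such that $\det A^{[j]}=1$ for all $j\in K$. In particular, $\det A=\det A^{[k]}=1$ has such solutions in every order $n\ge15\sqrt{k\log k}$.*

The construction in [10] varies one row above a fixed block whose cofactors are checked by computer. Two difficulties arise for general $k$. A row supplies only $n$ unknowns, whereas the circle method needs about $k^2$ for the degrees $1,\dots,k$. Also, no finite computation can supply a suitable block for every $k$. We overcome the first difficulty by placing a rank-one block in one corner, which makes each determinant a diagonal polynomial in all the entries of the opposite corner. We overcome the second by approximating a matrix of zeros and ones at the real place and at the small primes, and by sieving at the remaining primes.

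## 2. Frames and fixed determinant equations

Throughout, $K$ has $r\ge2$ elements, the largest being $k\ge3$, and

$$\kappa=\sum_{j\in K}j,\qquad L=\lceil k\log(8k^2)\rceil.$$

A real or $p$-adic solution of $r$ equations is *nonsingular* if the Jacobian there has rank $r$ over $\mathbb R$ or $\mathbb Q_p$.

A *frame* of size $(a,b)$ is a quadruple $\Phi=(U,\mathbf u,V,\mathbf v)$. Here $U$ and $V$ are square matrices of orders $a$ and $b$, $\mathbf u$ is a row of length $a$, and $\mathbf v$ is a column of length $b$. We regard $\Phi$ as a point with $N=a^2+a+b^2+b$ coordinates. For an $a\times b$ matrix $X=(x_{\mu\nu})$, put

$$A(\Phi,X)=\begin{pmatrix}U&X\\ \mathbf v\mathbf u&V\end{pmatrix}.\tag{2.1}$$

Define

$$D_j=\det U^{[j]}\det V^{[j]},\qquad \alpha_{\mu j}=\big(\mathbf u^{[j]}\operatorname{adj}U^{[j]}\big)_\mu,\qquad \beta_{\nu j}=\big((\operatorname{adj}V^{[j]})\,\mathbf v^{[j]}\big)_\nu .$$

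By Cramer's rule, $\alpha_{\mu j}$ is the determinant of $U^{[j]}$ with row $\mu$ replaced by $\mathbf u^{[j]}$. Likewise, $\beta_{\nu j}$ is the determinant of $V^{[j]}$ with column $\nu$ replaced by $\mathbf v^{[j]}$.

**Lemma 2.1.** *For every $j\ge1$,*
$$\det A(\Phi,X)^{[j]}=D_j-\sum_{\mu=1}^a\sum_{\nu=1}^b\alpha_{\mu j}\beta_{\nu j}\,x_{\mu\nu}^j .$$

*Proof.* Since $(\mathbf v\mathbf u)^{[j]}=\mathbf v^{[j]}\mathbf u^{[j]}$, it suffices to treat $j=1$. The assertion is a polynomial identity, so we may assume that $U$ and $V$ are invertible. The Schur complement formula and the formula for a rank-one perturbation give
$$\det A=\det U\,\det(V-\mathbf v\mathbf uU^{-1}X)=\det U\det V\,(1-\mathbf uU^{-1}XV^{-1}\mathbf v).\qquad\square$$

We impose local conditions on the first $a_0$ rows of $X$, where $2\le a_0\le a$. The relevant system is

$$\sum_{\mu=1}^{a_0}\sum_{\nu=1}^b\alpha_{\mu j}\beta_{\nu j}\,x_{\mu\nu}^j=D_j-t_j\qquad(j\in K).\tag{2.2}$$

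All three existence results come from the following local–global statement.

**Theorem 2.2.** *Let $2\le a_0\le a$ and $b\ge r$, with*
$$a_0b>k(r+1),\qquad a_0b-\max\{a_0,b\}\ge4r.\tag{2.3}$$
*Assume one of the following:*

- *(a) $K=\{1,\dots,k\}$ and $a_0=a$;*
- *(b) $(a-a_0)b\ge2rL$.*

*Let $\mathbf t\in\mathbb Z^K$. Suppose that, for each prime $p\le k^6$, there is a frame over $\mathbb Z_p$ for which (2.2) has a nonsingular solution over $\mathbb Z_p$. Then (1.1) is soluble in order $a+b$ for every $T$.*

Sections 3 and 4 treat the local problems. Section 5 contains the analytic argument, and Section 6 selects an integer frame. Theorem 2.2 is proved in Section 7.

## 3. Congruences and a model frame

### 3.1. The lattice of admissible values

Put $\mathbf w(x)=(x,x^2,\dots,x^k)$. For a polynomial $f=\sum_{j=1}^kf_jz^j$ without constant term, write $\langle f,\mathbf t\rangle=\sum_jf_jt_j$. Then $\langle f,\mathbf w(x)\rangle=f(x)$.

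**Lemma 3.1.** *The lattice $\Lambda_k$ contains $\mathbf w(x)$ for every integer $x$, and $\mathbf w(1),\dots,\mathbf w(k)$ is a basis of it.*

*Proof.* The map $\mathbf t\mapsto\big(\langle\binom zm,\mathbf t\rangle\big)_{1\le m\le k}$ is a linear automorphism of $\mathbb Q^k$. By (1.2), $\Lambda_k$ consists of the integer vectors with integral image. The image of $\mathbf w(x)$ is $\big(\binom xm\big)_m$, which is integral. For $x=1,\dots,k$ these images form a unitriangular matrix, and hence a basis of $\mathbb Z^k$. $\square$

For a matrix $A$ of order $n$ and $\sigma\in S_n$, let $\pi_\sigma=\prod_iA_{i,\sigma(i)}$. The Leibniz formula gives

$$\mathbf d(A)=\sum_{\sigma\in S_n}\operatorname{sgn}(\sigma)\,\mathbf w(\pi_\sigma).\tag{3.1}$$

### 3.2. A frame of zeros and ones

Let $U^0$ be upper unitriangular, with $(\mu',\mu)$ entry, for $\mu'<\mu$, equal to $1$ if $\mu-\mu'$ is odd and $0$ otherwise. Such matrices are familiar as zero-one matrices with large inverses; compare [8]. Put
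$$\Phi^0=\big(U^0,\ (1,0,\dots,0),\ I_b,\ (1,\dots,1)^{\mathsf T}\big).$$

Entrywise powers do not change $\Phi^0$. Hence $D_j=1$, $\beta_{\nu j}=1$, and $\alpha_{\mu j}=\alpha_\mu$ is independent of $j$. The relation $(\alpha_1,\dots,\alpha_a)U^0=(1,0,\dots,0)$ reads
$$\alpha_1=1,\qquad \alpha_\mu=-(\alpha_{\mu-1}+\alpha_{\mu-3}+\cdots)\quad(\mu\ge2).$$
Thus $\alpha_2=-1$, $\alpha_3=1$, and $\alpha_\mu=\alpha_{\mu-2}-\alpha_{\mu-1}$ for $\mu\ge4$. In terms of the Fibonacci numbers $F_1=F_2=1$, $F_3=2,\dots$, we have
$$\alpha_\mu=(-1)^{\mu-1}F_{\mu-1}\qquad(\mu\ge2).$$

**Lemma 3.2.** *The subset sums of $\alpha_2,\dots,\alpha_a$ form a set of $F_{a+1}$ consecutive integers.*

*Proof.* For $a=2$ the set is $\{-1,0\}$. Adjoining $\alpha_{a+1}$ replaces an interval of $F_{a+1}$ integers by its union with a translate by $\pm F_a$. Since $F_a\le F_{a+1}$, the union is an interval of $F_{a+2}$ integers. $\square$

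### 3.3. A nonsingular integral point

**Lemma 3.3.** *Suppose that $b\ge r$ and $a_0\ge2$. Let $X^0$ have its first two rows equal to $(1,2,\dots,r,0,\dots,0)$ and its other rows zero. For the frame $\Phi^0$, the left sides of (2.2) vanish at $X^0$, and their Jacobian minor in $x_{11},\dots,x_{1r}$ is a nonzero integer.*

*Proof.* The first two rows cancel, because $\alpha_1=1$ and $\alpha_2=-1$. The minor is $\det(j\nu^{j-1})_{j\in K,\,1\le\nu\le r}$. If it vanished, a nonzero real polynomial with at most $r$ terms would have $r$ positive roots, contrary to Descartes' rule of signs. $\square$

When every $t_j$ equals one, $X^0$ is therefore a nonsingular solution of (2.2) over every $\mathbb Z_p$.

## 4. Solubility over the $p$-adic integers

We use Hensel's lemma in the following form. Suppose that $r$ polynomials over $\mathbb Z_p$ vanish modulo $p^{2v+1}$ at a point where an $r\times r$ Jacobian minor has valuation $v$. Then one reaches a nonsingular common zero by changing only the corresponding $r$ coordinates, by multiples of $p^{v+1}$.

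### 4.1. The large primes

The next lemma is a variant, for general degrees, of [10, Lemma 4.1].

**Lemma 4.1.** *Let $p>k^6$, and let $c_{ij},h_j\in\mathbb Z_p$ for $1\le i\le s$ and $j\in K$. Suppose that, for each $j$, at least $4r$ of the $c_{ij}$ are units. Then the system $\sum_ic_{ij}x_i^j=h_j$ $(j\in K)$ has a nonsingular solution in $\mathbb Z_p^s$.*

*Proof.* Work modulo $p$. Choose distinct indices $i(j)$, $j\in K$, with $c_{i(j),j}\ne0$. The Jacobian minor in these columns is $\det(jc_{ij}x_i^{j-1})$. Distinct permutations contribute distinct monomials to its expansion, so it is a nonzero polynomial. Its degree in each variable is less than $p$. We may therefore fix these $r$ variables in $\mathbb F_p$ so that the minor is nonzero.

There remains a diagonal system in $s'=s-r$ variables, with new right sides $h_j'$ and at least $3r$ nonzero coefficients in each equation. Writing $e_p(z)=\exp(2\pi iz/p)$, its number of solutions is
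$$p^{-r}\sum_{\mathbf g\in\mathbb F_p^K}e_p(-\mathbf g\cdot\mathbf h')\prod_i\ \sum_{x\in\mathbb F_p}e_p\Big(\sum_{j\in K}g_jc_{ij}x^j\Big).$$

The term $\mathbf g=\mathbf 0$ contributes $p^{s'-r}$. If $\mathbf g\ne\mathbf 0$, at least $3r$ of the inner sums involve a nonconstant polynomial of degree at most $k<p$. By Weil's bound [13], each of these has modulus at most $k\sqrt p$. The terms with $\mathbf g\neq\mathbf 0$ therefore contribute at most
$$p^{s'}(k/\sqrt p)^{3r}=p^{s'-r}(k^3/\sqrt p)^r<p^{s'-r}$$
in absolute value. So a solution exists modulo $p$, and it lifts by Hensel's lemma with $v=0$. $\square$

### 4.2. The small primes

For arbitrary targets we need a lifting statement whose modulus is not much larger than $2^k$. Put $\lambda=\lfloor\log_pk\rfloor$. Let $\varpi=p$ if $p$ is odd and $\varpi=4$ if $p=2$, and set
$$q=\varpi p^{\lambda},\qquad m_p=q\,p^{\lambda+v_p((k-1)!)}.$$

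If $p>k$, then $m_p=p$. If $p\le k$, then $q\le2k^2$, $p^\lambda\le k$ and $p^{v_p((k-1)!)}\le p^{(k-1)/(p-1)}\le2^{k-1}$. In both cases,

$$m_p\le\max\{p,\ k^32^k\}.\tag{4.1}$$

**Lemma 4.2.** *Every $\mathbf g\in m_p\mathbb Z_p^k$ can be written as $\sum_{i=1}^k(\mathbf w(x_i)-\mathbf w(i))$ with distinct $x_1,\dots,x_k\in\mathbb Z_p$.*

*Proof.* The Lagrange polynomials for the nodes $1,\dots,k$ are
$$\ell_\nu(z)=(-1)^{k-\nu}\binom{z-1}{\nu-1}\binom{z-\nu-1}{k-\nu}\qquad(1\le\nu\le k).$$
They are integer-valued, and $(k-1)!\,\ell_\nu\in\mathbb Z[z]$. Let $G_\nu$ be the antiderivative of $\ell_\nu$ with $G_\nu(0)=0$. The $G_\nu$ form a basis of the polynomials of degree at most $k$ without constant term. Their coefficients lie in $(q/m_p)\mathbb Z_p$.

Put $x_i=i+qy_i$. Pairing with each $G_\nu$ and dividing by $q$ turns the required identity into the equivalent system

$$\sum_{i=1}^k\int_0^{y_i}\ell_\nu(i+qy)\,dy=q^{-1}\langle G_\nu,\mathbf g\rangle\qquad(1\le\nu\le k),\tag{4.2}$$

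where the integration is formal. The right sides lie in $\mathbb Z_p$.

Since $\ell_\nu$ is integer-valued, $\ell_\nu(i+z)-\delta_{\nu i}$ is an integer combination of the polynomials $\binom zm$ with $1\le m<k$. Moreover,
$$\binom{qy}m=\frac{qy}m\prod_{l=1}^{m-1}\Big(\frac{qy}l-1\Big),\qquad \frac ql\in\varpi\mathbb Z_p\quad(1\le l\le k).$$
Hence, for $d\ge1$, the coefficient of $y^d$ in $\ell_\nu(i+qy)$ lies in $\varpi^d\mathbb Z_p$. We also have $\varpi^d/(d+1)\in p\mathbb Z_p$ for all $d\ge1$.

The left side of (4.2) is therefore $y_\nu+pH_\nu(\mathbf y)$, with $H_\nu\in\mathbb Z_p[\mathbf y]$. The contraction principle gives a solution $\mathbf y\in\mathbb Z_p^k$. The $x_i$ are distinct modulo $q$, because $q>k$. $\square$

**Proposition 4.3.** *Let $K=\{1,\dots,k\}$, $b=k$ and $a_0=a\ge2k+12$. For every $\mathbf t\in\Lambda_k$ and every prime $p\le k^6$, the system (2.2) for the frame $\Phi^0$ has a nonsingular solution over $\mathbb Z_p$.*

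*Proof.* Let $\varphi=(1+\sqrt5)/2$. Then $F_{a+1}\ge\varphi^{a-1}>199\,\varphi^{2k}$. The inequality $x^me^{-cx}\le(m/ec)^m$, valid for $x,c,m>0$, gives
$$k^6<146\,\varphi^{2k},\qquad k^32^k<69\,\varphi^{2k}.$$
Thus $m_p\le F_{a+1}$ by (4.1).

The system to be solved is $\sum_{\mu,\nu}\alpha_\mu\mathbf w(x_{\mu\nu})=\mathbf w(1)-\mathbf t$. By Lemma 3.1, its right side equals $\sum_{\nu=1}^kh_\nu\mathbf w(\nu)$ with $h_\nu\in\mathbb Z$. By Lemma 3.2, there are sets $E_\nu\subseteq\{2,\dots,a\}$ such that
$$\sum_{\mu\in E_\nu}\alpha_\mu\equiv h_\nu-1\pmod{m_p}.$$
For $\mu\ge2$, put $x_{\mu\nu}=\nu$ if $\mu\in E_\nu$, and $x_{\mu\nu}=0$ otherwise.

Since $\alpha_1=1$, what remains is an equation $\sum_\nu(\mathbf w(x_{1\nu})-\mathbf w(\nu))=\mathbf g$ with $\mathbf g\in m_p\mathbb Z^k$. Lemma 4.2 solves it with distinct $x_{1\nu}$. The Jacobian minor in these variables is $k!$ times their Vandermonde determinant, so it is nonzero. $\square$

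## 5. An inhomogeneous diagonal system

**Theorem 5.1.** *Let $k(r+1)<s_0\le s$. Let $c_{ij}$ be nonzero integers and $h_j$ integers, for $1\le i\le s$ and $j\in K$. Assume either (a) $K=\{1,\dots,k\}$ and $s=s_0$, or (b) $s\ge s_0+2rL$. Suppose also that:*

1. *the system $\sum_{i\le s_0}c_{ij}x_i^j=h_j$ $(j\in K)$ has a nonsingular solution over every $\mathbb Z_p$;*
2. *the system $\sum_{i\le s_0}c_{ij}y_i^j=0$ $(j\in K)$ has a nonsingular real solution with positive coordinates.*

*Then, for every $T$, the system $\sum_{i\le s}c_{ij}x_i^j=h_j$ $(j\in K)$ has a solution in integers greater than $T$.*

The method of this section is standard. Homogeneous versions of case (a) appear in [14, §9] and [4], and case (b) uses the diminishing ranges of Hardy, Littlewood and Vinogradov. We give the proof because we need this particular form.

Write $e(z)=\exp(2\pi iz)$, $\mathbb T=\mathbb R/\mathbb Z$ and $W(\boldsymbol\theta;X)=\sum_{1\le x\le X}e(\theta_1x+\dots+\theta_kx^k)$. We quote the following estimates.

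**(E1)** Vinogradov's mean value theorem [3, 15]:
$$\int_{\mathbb T^k}|W(\boldsymbol\theta;X)|^{k(k+1)}\,d\boldsymbol\theta\ll_\varepsilon X^{k(k+1)/2+\varepsilon}.$$

**(E2)** [14, Theorem 1.6]. Let $\tau>0$ satisfy $\tau^{-1}>4k(k-1)$, and let $\delta>k\tau$. If $X$ is sufficiently large and $|W(\boldsymbol\theta;X)|\ge X^{1-\tau}$, then there are integers $q,a_1,\dots,a_k$ with $1\le q\le X^\delta$ and $|q\theta_j-a_j|\le X^{\delta-j}$ for all $j$.

**(E3)** [12, Theorems 7.1 and 7.3]. If $\gcd(q,a_1,\dots,a_k)=1$, then
$$\sum_{x\bmod q}e\big((a_1x+\dots+a_kx^k)/q\big)\ll_\varepsilon q^{1-1/k+\varepsilon}.$$
For all real $\gamma_j$,
$$\int_0^1e(\gamma_1y+\dots+\gamma_ky^k)\,dy\ll(1+|\gamma_1|+\dots+|\gamma_k|)^{-1/k}.$$

In the rest of this section, implied constants may depend on all the fixed data, but not on the large parameter $P$.

### 5.1. Generating functions and the minor arcs

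By homogeneity, we may assume that the real solution lies in $(\eta,1)^{s_0}$ for some $\eta>0$. For $\boldsymbol\theta\in\mathbb T^K$, put
$$f_i(\boldsymbol\theta)=\sum_{\eta P<x\le P}e\Big(\sum_{j\in K}c_{ij}\theta_jx^j\Big),\qquad \mathcal F=\prod_{i\le s_0}f_i .$$
For $\mathbf m\in\mathbb Z^K$, the integral
$$R(\mathbf m)=\int_{\mathbb T^K}\mathcal F(\boldsymbol\theta)e(-\boldsymbol\theta\cdot\mathbf m)\,d\boldsymbol\theta$$
counts the solutions of $\sum_{i\le s_0}c_{ij}x_i^j=m_j$ $(j\in K)$ with $\eta P<x_i\le P$.

Take $\tau=1/(8k^2)$ and $\delta=1/(2k+5)$, which satisfy the hypotheses of (E2). Let $C$ exceed $\eta^{-k}$ and each product $\prod_j|c_{ij}|$, and set $Q=CP^\delta$. The major arcs $\mathfrak M$ are the boxes
$$|\theta_j-a_j/q|\le QP^{-j}\quad(j\in K),$$
where $q\le Q$, $\mathbf a$ runs modulo $q$, and $\gcd(q,\mathbf a)=1$. They are disjoint for large $P$, since $Q^3=o(P)$. Their total measure is $O(Q^{2r+1}P^{-\kappa})$. Let $\mathfrak m$ be their complement.

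**Lemma 5.2.** *For large $P$, we have $|f_i(\boldsymbol\theta)|\le2P^{1-\tau}$ on $\mathfrak m$.*

*Proof.* The sum $f_i$ is a difference of two sums $W$, of lengths $P$ and $\eta P$. Suppose one of them exceeds $P^{1-\tau}$ in modulus. Then (E2) gives $q'\le P^\delta$ and integers $a_j'$ with
$$|q'c_{ij}\theta_j-a_j'|\le\eta^{-k}P^{\delta-j}\qquad(j\in K).$$
So each $\theta_j$ is within $QP^{-j}$ of a fraction with the common denominator $q'\prod_j|c_{ij}|\le Q$. Hence $\boldsymbol\theta\in\mathfrak M$. $\square$

### 5.2. The major arcs

Define
$$S_i(q,\mathbf a)=\sum_{x\bmod q}e\Big(\sum_jc_{ij}a_jx^j/q\Big),\qquad I_i(\boldsymbol\gamma)=\int_\eta^1e\Big(\sum_jc_{ij}\gamma_jy^j\Big)dy.$$
When $\gcd(q,\mathbf a)=1$, the greatest common divisor of $q$ and the numbers $c_{ij}a_j$ divides $\prod_jc_{ij}$. Therefore (E3) gives
$$S_i(q,\mathbf a)\ll q^{1-1/k+\varepsilon},\qquad I_i(\boldsymbol\gamma)\ll(1+|\boldsymbol\gamma|)^{-1/k}.$$
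Since $s_0/k>r+1$, the singular series and singular integral
$$\mathfrak S(\mathbf m)=\sum_{q\ge1}q^{-s_0}\sum_{\substack{\mathbf a\bmod q\\ \gcd(q,\mathbf a)=1}}e(-\mathbf a\cdot\mathbf m/q)\prod_{i\le s_0}S_i(q,\mathbf a),$$
$$\mathfrak J(\mathbf z)=\int_{\mathbb R^K}e(-\boldsymbol\gamma\cdot\mathbf z)\prod_{i\le s_0}I_i(\boldsymbol\gamma)\,d\boldsymbol\gamma$$
converge absolutely, uniformly in $\mathbf m$ and $\mathbf z$. Both are real.

On a major arc, write $\theta_j=a_j/q+\gamma_jP^{-j}$. Splitting into residue classes modulo $q$ and comparing each sum with an integral gives
$$f_i(\boldsymbol\theta)=Pq^{-1}S_i(q,\mathbf a)I_i(\boldsymbol\gamma)+O(Q^2).$$
The resulting error in the integral over $\mathfrak M$ is $O(P^{s_0-1-\kappa}Q^{2r+3})$. This is $o(P^{s_0-\kappa})$, because $(2r+3)\delta<1$. Completing the series and the integral, we obtain

$$\int_{\mathfrak M}\mathcal F(\boldsymbol\theta)e(-\boldsymbol\theta\cdot\mathbf m)\,d\boldsymbol\theta=\Big(\mathfrak S(\mathbf m)\,\mathfrak J\big((m_jP^{-j})_j\big)+o(1)\Big)P^{s_0-\kappa},\tag{5.1}$$

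uniformly in $\mathbf m$.

### 5.3. Positivity of the main term

By orthogonality and the Chinese remainder theorem, $\mathfrak S(\mathbf h)$ is the absolutely convergent product of the local densities
$$\sigma_p=\lim_{l\to\infty}p^{-l(s_0-r)}\,\#\Big\{\mathbf x\bmod p^l:\ \sum_{i\le s_0}c_{ij}x_i^j\equiv h_j\ \ (j\in K)\Big\}.$$
Let $v$ be the valuation of a nonzero Jacobian minor at the solution in hypothesis (1). By Hensel's lemma, the other $s_0-r$ coordinates may be chosen freely in their classes modulo $p^{2v+1}$. Thus $\sigma_p\ge p^{-(2v+1)(s_0-r)}$, and $\mathfrak S(\mathbf h)>0$.

By Fourier inversion, $\mathfrak J$ is the continuous density of the image of Lebesgue measure on $[\eta,1]^{s_0}$ under $\mathbf y\mapsto(\sum_ic_{ij}y_i^j)_j$. By hypothesis (2), this map is a submersion at an interior point lying over $\mathbf 0$. The change of variables formula then bounds the density below by a positive constant near $\mathbf 0$.

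Finally, $\mathfrak S$ is a uniform limit of periodic functions. So there is a modulus $M$ such that $\mathfrak S(\mathbf m)\ge\mathfrak S(\mathbf h)/2$ whenever $\mathbf m\equiv\mathbf h\pmod M$. It follows from (5.1) that, for some $\varepsilon_0>0$ and all large $P$,

$$\operatorname{Re}\int_{\mathfrak M}\mathcal F(\boldsymbol\theta)e(-\boldsymbol\theta\cdot\mathbf m)\,d\boldsymbol\theta\gg P^{s_0-\kappa}\quad\text{if }\mathbf m\equiv\mathbf h\ (\mathrm{mod}\ M),\ \ |m_j|\le\varepsilon_0P^j\ \ (j\in K).\tag{5.2}$$

### 5.4. Diminishing ranges

**Lemma 5.3.** *Let $\mathcal I$ be a set of $rL$ indices, and let $\varepsilon_1>0$. For large $P$ there is a nonempty set $\mathcal Y\subset(M\mathbb Z)^{\mathcal I}$, with all coordinates in $(T,\varepsilon_1P]$, such that*
$$g(\boldsymbol\theta)=\frac1{|\mathcal Y|}\sum_{\mathbf y\in\mathcal Y}e\Big(\sum_{j\in K}\theta_j\sum_{i\in\mathcal I}c_{ij}y_i^j\Big)$$
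*satisfies $\int_{\mathbb T^K}|g|^2\ll P^{-\kappa(1-\tau)}$.*

*Proof.* Split $\mathcal I$ into groups $\mathcal I_0,\dots,\mathcal I_{L-1}$ of size $r$, and put
$$\Psi_l(\mathbf y)=\Big(\sum_{i\in\mathcal I_l}c_{ij}y_i^j\Big)_{j\in K}.$$
As in Lemma 4.1, the Jacobian determinant of $\Psi_l$ is a nonzero polynomial. Choose a closed box $B_l\subset(0,\varepsilon_1)^r$ with nonempty interior, on a neighbourhood of which $\Psi_l$ is injective and has Jacobian bounded away from zero. Put
$$\rho=1-1/k,\qquad P_l=P^{\rho^l},\qquad \mathcal Y_l=(M\mathbb Z)^r\cap P_lB_l,\qquad \mathcal Y=\prod_{l<L}\mathcal Y_l .$$
Then $|\mathcal Y_l|\asymp P_l^r$, and all coordinates exceed $T$ when $P$ is large.

Fix $\mathbf m$, and consider the tuples with $\sum_l\Psi_l(\mathbf y_l)=\mathbf m$. The groups after the $l$th contribute $O(P_{l+1}^j)=O(P_l^{j-j/k})$ to coordinate $j$. Once $\mathbf y_0,\dots,\mathbf y_{l-1}$ are chosen, the point $\Psi_l(\mathbf y_l/P_l)$ is therefore confined to a box with sides $O(P_l^{-j/k})$, $j\in K$.

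Since $j\le k$, the image of the whole cube $P_l^{-1}(\mathbf y_l+[0,1)^r)$ is also confined to such a box, whose volume is $O(P_l^{-\kappa/k})$. These cubes are disjoint and have volume $P_l^{-r}$. Comparing volumes leaves $O(P_l^{r-\kappa/k})$ choices for $\mathbf y_l$.

The proportion of $\mathcal Y$ giving any one value $\mathbf m$ is thus
$$\ll\prod_{l<L}P_l^{-\kappa/k}=P^{-\kappa(1-\rho^L)}.$$
By Parseval's identity, $\int|g|^2$ is the sum of the squares of these proportions, so it obeys the same bound. Finally, $\rho^L\le e^{-L/k}\le\tau$. $\square$

### 5.5. Completion of the proof of Theorem 5.1

In case (a), we have $2\kappa=k(k+1)<s_0$. Since the $c_{ij}$ are nonzero, orthogonality and (E1) give $\int|f_i|^{2\kappa}\ll P^{\kappa+\varepsilon}$. Apply Hölder's inequality to $2\kappa$ of the factors of $\mathcal F$, and Lemma 5.2 to the others. For small $\varepsilon$, this gives
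$$\int_{\mathfrak m}|\mathcal F|\ll P^{s_0-\kappa-\tau(s_0-2\kappa)+\varepsilon}=o(P^{s_0-\kappa}).$$
Together with (5.2), this shows that $R(\mathbf h)>0$ for large $P$. The solutions counted have $x_i>\eta P>T$.

In case (b), choose two disjoint sets of $rL$ indices greater than $s_0$. Let $\mathcal Y,\mathcal Y'$ and $g,g'$ be supplied by Lemma 5.3. Give every other $x_i$ with $i>s_0$ a fixed value that is a multiple of $M$ and exceeds $T$. Each element of $\mathcal Y\times\mathcal Y'$ then determines a vector
$$\mathbf m=\Big(h_j-\sum_{i>s_0}c_{ij}x_i^j\Big)_{j\in K}.$$
If $\varepsilon_1$ is small and $P$ is large, all these vectors satisfy the conditions in (5.2).

Average $R(\mathbf m)$ over $\mathcal Y\times\mathcal Y'$. The major arcs contribute $\gg P^{s_0-\kappa}$. By the Cauchy–Schwarz inequality and Lemmas 5.2 and 5.3, the minor arcs contribute at most
$$\sup_{\mathfrak m}|\mathcal F|\cdot\|g\|_2\,\|g'\|_2\ll P^{s_0-\kappa-\tau(s_0-\kappa)}.$$
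Since $s_0>kr\ge\kappa$, the average is positive for large $P$. So some $R(\mathbf m)$ is positive, and this gives the required solution. $\square$

## 6. Positive frames with prescribed local behaviour

### 6.1. Coprimality of the cofactors

**Lemma 6.1.** *For each $j\ge1$, the $a+b$ polynomials $\alpha_{\mu j},\beta_{\nu j}$ in the coordinates of $\Phi$ are nonzero and pairwise coprime over $\mathbb Q$.*

*Proof.* For $j=1$, each is a generic determinant, and hence irreducible. No two involve the same set of variables. So the common zero set of any two has dimension at most $N-2$ in $\mathbb C^N$. The polynomials for general $j$ arise by composing with the coordinatewise $j$th power map. This map is surjective with finite fibres, so the polynomials remain nonzero and the dimension bound persists. A common factor would contradict that bound. $\square$

Call an integer frame *good at $p$* if, for each $j\in K$, at most one of the $a+b$ numbers $\alpha_{\mu j},\beta_{\nu j}$ is divisible by $p$. This property plays the role of the table of greatest common divisors in [10, §3].

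We use Ekedahl's geometric sieve [7] in the following form; see also [11, §9] and [2, §3]. Let $f,g\in\mathbb Z[z_1,\dots,z_N]$ be coprime over $\mathbb Q$. Then they have $O(p^{N-2})$ common zeros in $\mathbb F_p^N$, and

$$\lim_{Z\to\infty}\limsup_{H\to\infty}\frac{\#\{\mathbf z\in\mathbb Z^N\cap[-H,H]^N:\ \text{some prime }p>Z\text{ divides }f(\mathbf z)\text{ and }g(\mathbf z)\}}{H^N}=0.\tag{6.1}$$

### 6.2. The choice of a frame

**Proposition 6.2.** *Let $2\le a_0\le a$ and $b\ge r$. Let $M$ be a positive integer with no prime factor greater than $k^6$, and let $\Phi^*$ be a frame modulo $M$. For every $T$ there is an integer frame $\Phi\equiv\Phi^*\pmod M$ with the following properties:*

1. *all its entries exceed $T$;*
2. *all the $\alpha_{\mu j}$ and $\beta_{\nu j}$ with $j\in K$ are nonzero;*
3. *it is good at every prime $p>k^6$;*
4. *the left sides of (2.2) have a nonsingular common real zero with positive coordinates.*

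*Proof.* Apply the implicit function theorem at the point $(\Phi^0,X^0)$ of Lemma 3.3, solving for $x_{11},\dots,x_{1r}$. These coordinates remain positive near that point, and the other coordinates of $X$ may be chosen positive. Hence (4) holds for all real frames near $\Phi^0$.

The entries of $\Phi^0$ are nonnegative. So (4) holds throughout some open box $\Omega$ whose closure lies in $(0,\infty)^N$. Multiplying a frame by $H>0$ multiplies the $j$th form by $H^{j(a+b)}$. Thus (4) holds on every dilate $H\Omega$, and (1) holds there when $H$ is large.

Let $\rho_p$ be the proportion of frames modulo $p$ that are good at $p$. Lemma 6.1 gives $\rho_p=1-O(p^{-2})$. Also $\rho_p>0$ for every $p$. Indeed, if $U$ and $V$ are identity matrices and all entries of $\mathbf u$ and $\mathbf v$ equal one, then every $\alpha_{\mu j}$ and $\beta_{\nu j}$ equals one. Consequently
$$c_0=\operatorname{vol}(\Omega)\,M^{-N}\prod_{p>k^6}\rho_p>0.$$

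Fix $Z>k^6$. By the Chinese remainder theorem, at least $(c_0+o(1))H^N$ integer frames in $H\Omega$ are congruent to $\Phi^*$ modulo $M$ and good at every prime in $(k^6,Z]$. Apply (6.1) to the finitely many pairs of polynomials in Lemma 6.1 with $j\in K$. If $Z$ is large enough, then for large $H$ at most $c_0H^N/2$ of these frames fail to be good at some larger prime. Only $O(H^{N-1})$ frames in $H\Omega$ violate (2). A frame with all four properties therefore exists. $\square$

## 7. Proofs of the main results

*Proof of Theorem 2.2.* For each $p\le k^6$, let $\Phi_p$ be the given frame over $\mathbb Z_p$. Let $v(p)$ be the valuation of a nonzero Jacobian minor at the given solution. By Hensel's lemma, (2.2) has a nonsingular solution over $\mathbb Z_p$ for every frame congruent to $\Phi_p$ modulo $p^{2v(p)+1}$. Combine these congruences into one class $\Phi^*$ modulo $M=\prod_{p\le k^6}p^{2v(p)+1}$, and let $\Phi$ be supplied by Proposition 6.2.

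Now let $p>k^6$. Since $\Phi$ is good at $p$, in each equation of (2.2) the coefficients divisible by $p$ lie in a single row or a single column of the $a_0\times b$ array. At least $a_0b-\max\{a_0,b\}\ge4r$ coefficients are therefore units, and Lemma 4.1 applies. Thus (2.2) has a nonsingular solution over every $\mathbb Z_p$.

Apply Theorem 5.1 with $s=ab$, $s_0=a_0b$, coefficients $\alpha_{\mu j}\beta_{\nu j}$, and $h_j=D_j-t_j$. The coefficients are nonzero and the real hypothesis holds, by properties (2) and (4) of $\Phi$. We obtain an integer matrix $X$, with entries greater than $T$, such that
$$\sum_{\mu\le a}\sum_{\nu\le b}\alpha_{\mu j}\beta_{\nu j}x_{\mu\nu}^j=D_j-t_j\qquad(j\in K).$$
By Lemma 2.1, $\det A(\Phi,X)^{[j]}=t_j$ for all $j\in K$. Since $T\ge1$, the entries of $\mathbf v\mathbf u$ also exceed $T$. $\square$

*Proof of Theorem 1.1.* Take $K=\{1,\dots,k\}$, $b=k+1$ and $a_0=a=n-k-1\ge k+1$. Then $ab>k(k+1)$ and $ab-\max\{a,b\}=ak\ge4k$. Lemma 3.3 supplies the local solutions, and case (a) of Theorem 2.2 applies. $\square$

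*Proof of Theorem 1.2 (1) and (2).* Part (1) follows from (3.1) and Lemma 3.1. For part (2), take $K=\{1,\dots,k\}$, $b=k$ and $a_0=a=n-k\ge2k+12$. Then $ab>k(k+1)$ and $ab-\max\{a,b\}=a(k-1)\ge4k$. Proposition 4.3 supplies the local solutions, and case (a) of Theorem 2.2 applies. $\square$

*Proof of Theorem 1.3.* For $k\ge3$ we have $4k\le L\le4.2\,k\log k$. Put $Y=\sqrt{rk\log k}$, so that $Y>2.5$. Then $w=\lfloor n/4\rfloor$ satisfies
$$w>2.5Y-1>2.1Y>\sqrt{rL}.$$
Take $a_0=w$, $b=2w$ and $a=n-2w\ge2w$. Since $w^2\ge rL\ge4rk\ge4r^2$, we have $a_0\ge2$ and $b\ge r$. Moreover,
$$a_0b=2w^2>k(r+1),\qquad a_0b-b\ge w^2\ge4r,\qquad (a-a_0)b\ge2w^2\ge2rL.$$
Lemma 3.3 supplies the local solutions, and case (b) of Theorem 2.2 applies. The last assertion is the case $K=\{1,k\}$. $\square$

### 7.1. Obstructions in small orders

The next argument adapts the $2$-adic idea behind Arkhipov's lower bound [1].

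*Proof of Theorem 1.2 (3).* Let
$$f(z)=\sum_{m=1}^k(-2)^{m-1}\binom zm .$$
For an integer $x\ge0$, the binomial expansion of $(1-2)^x$ gives
$$f(x)\equiv\frac{1-(-1)^x}2\pmod{2^k}.$$
By $2$-adic continuity, this holds for every integer $x$.

Let $\bar A$ be the zero-one matrix whose ones are in the positions of the odd entries of $A$. Pairing (3.1) with $f$ gives
$$\langle f,\mathbf d(A)\rangle=\sum_\sigma\operatorname{sgn}(\sigma)f(\pi_\sigma)\equiv\det\bar A\pmod{2^k}.$$
Suppose that $\mathbf d(A)=2^{k-1}\mathbf w(1)$. Since $f(1)=1$, we get $\det\bar A\equiv2^{k-1}\pmod{2^k}$, and so $|\det\bar A|\ge2^{k-1}$. On the other hand, $n<2(k-1)/\log_2k$ implies $n\le k$. Hadamard's inequality then gives
$$|\det\bar A|\le n^{n/2}\le k^{n/2}<2^{k-1},$$
a contradiction. $\square$

The order must also grow with $k$ in Theorem 1.1.

**Proposition 7.1.** *If an integer matrix of order $n$ has no entry $\pm1$ and satisfies $\det A^{[j]}=1$ for $1\le j\le k$, then $n!\ge k$.*

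*Proof.* No $\pi_\sigma$ equals one. Thus (3.1) gives a nontrivial linear relation among the vectors $\mathbf w(x)$ for at most $n!+1$ distinct nonzero integers $x$. By the Vandermonde determinant, any $k$ such vectors are linearly independent. Hence $n!+1>k$. $\square$

## 8. Further remarks

Theorem 1.2 places the least order in which every vector of $\Lambda_k$ occurs between $2(k-1)/\log_2k$ and $3k+12$. We do not know whether the logarithm can be removed from the lower bound. For the single target $(1,\dots,1)$, the gap between Theorem 1.1 and Proposition 7.1 is much wider.

The block $X$ has at most $n^2/4$ entries, and the circle method needs more than $k$ variables for an equation of degree $k$. So, for $K=\{1,k\}$, Theorem 1.3 is within a factor $O(\sqrt{\log k})$ of the natural limit of this method. We do not claim that solutions fail to exist in smaller orders.

The proofs use no machine computation. They also give no explicit matrix and no bound for its entries. Guy's question in its narrowest form, for cubes in order exactly three, is not settled here.
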